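\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sQ}{\mathsf Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Positive Scalar Curvature on Locally Symmetric Spaces of $\Q$-Rank Two}
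\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite-volume locally symmetric manifold of $\Q$-rank two and dimension at most seven has no complete metric whose scalar curvature is nonnegative outside a compact set. This applies to the manifolds that finitely cover $\SL_3(\Z)\backslash\SL_3(\R)/\SO(3)$ or the Siegel modular threefold. Consequently, in these dimensions the Block--Weinberger classification for uniformly positive scalar curvature remains true without the uniformity.

More generally, if a complete end of dimension $4\le n\le7$ with nonnegative scalar curvature maps to a closed hyperbolic surface, then the fiber of its cross-section is homologous to a manifold of positive scalar curvature. The main new ingredient is a two-parameter slicing which turns the negative curvature of the base into a pointwise gain of scalar curvature on a fiber.
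\end{abstract}

\maketitle

\section{Introduction}

An open manifold may carry a complete metric of positive scalar curvature (PSC) and yet none whose scalar curvature is uniformly positive (UPSC). The basic example is $T^k\times\R^2$ \cite{GL83}. In this paper we ask whether the same can happen for locally symmetric spaces.

By a \emph{locally symmetric manifold} we mean a quotient $X=\Gamma\backslash G/K$, where $G$ is a connected semisimple Lie group with trivial center and no compact factors, $K$ is a maximal compact subgroup, and $\Gamma$ is a torsion-free lattice. A finite cover of $X$ is a product of irreducible factors. The \emph{$\Q$-rank} of $X$ is the sum of their $\Q$-ranks, where a nonarithmetic factor counts $0$ if it is compact and $1$ otherwise. Gromov and Lawson \cite{GL83} proved that a compact $X$ has no PSC metric. The UPSC problem was solved by Block and Weinberger.

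\begin{theorem}[{\cite[Theorem 1.1]{BW}}]
An irreducible locally symmetric manifold admits a complete UPSC metric if and only if it is arithmetic of $\Q$-rank at least $3$.
\end{theorem}

Chang \cite{Chang} showed that these metrics are never coarsely equivalent to the symmetric one. For the PSC problem, the borderline case is $\Q$-rank two. Such a space is covered by the product of a closed aspherical manifold with $\R^2$, so it resembles $T^k\times\R^2$. To our knowledge, it was not known for any irreducible space of $\Q$-rank two whether a complete PSC metric exists. We settle the question in dimensions at most seven.

\begin{theorem}\label{thm:main}
Let $X$ be a locally symmetric manifold of $\Q$-rank two with $\dim X\le7$. Then $X$ admits no complete metric whose scalar curvature is nonnegative outside a compact set.
\end{theorem}

The irreducible examples come from the torsion-free groups commensurable with $\SL_3(\Z)$ or $\Sp_4(\Z)$. Together with known results in the other ranks, we obtain the following classification.

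\begin{corollary}\label{cor:class}
For a locally symmetric manifold $X$ with $3\le\dim X\le7$, the following are equivalent:
\begin{enumerate}
\item $X$ admits a complete PSC metric;
\item $X$ admits a complete UPSC metric;
\item $X$ has $\Q$-rank at least $3$.
\end{enumerate}
\end{corollary}

\begin{remark}
Chen \cite{Chen} showed that a complete orientable PSC manifold of dimension $3\le n\le7$ is exhausted by compact domains which admit PSC metrics with minimal boundary. Obstructions for closed manifolds then apply to the doubles, and this is how we treat $\Q$-rank one. Such an argument cannot prove Theorem \ref{thm:main}. In $\Q$-rank two the compactification of $X$ is built from handles of codimension at least two. It therefore has a PSC metric with mean convex boundary \cite{LM}, and its double is PSC.
\end{remark}

The closest earlier results are three-dimensional. You and Zhang \cite{YZ} proved that an open handlebody with a complete metric of nonnegative scalar curvature has genus at most one. Chodosh--Lai--Xu \cite{CLX} and Lott \cite{Lott} had obtained this under additional hypotheses. These arguments apply the Gauss--Bonnet theorem to cross-sections of the end. We deduce Theorem \ref{thm:main} from a higher-dimensional statement, in which the cross-section only maps to a surface.

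\begin{theorem}\label{thm:descent}
Let $4\le n\le7$, and let $(E^n,g)$ be connected, oriented, noncompact and complete, with compact nonempty boundary and $R_g\ge0$. Let $f\colon E\to\Sigma$ be a smooth map to a closed oriented hyperbolic surface. Let $\widehat E\to E$ be the pullback of the covering $\HH^2\to\Sigma$, and let $F\subset\partial\widehat E$ be a regular fiber of the induced map $\partial\widehat E\to\HH^2$. Then $[F]\in H_{n-3}(\widehat E;\Z)$ is represented by a closed submanifold, possibly empty, which admits a PSC metric.
\end{theorem}

\begin{corollary}\label{cor:asph}
Let $Y$ be a closed oriented aspherical manifold with $3\le\dim Y\le6$. Suppose that a map $Y\to\Sigma$ to a closed oriented hyperbolic surface is nonzero on $H_2(\,\cdot\,;\Q)$. Then $Y\times[0,\infty)$ admits no complete metric of nonnegative scalar curvature.
\end{corollary}

When $\dim Y=6$, the proof of this corollary uses the recent preprint \cite{OAI}; see Theorem \ref{thm:iness}. The same is therefore true of Theorem \ref{thm:main} when $\dim X=7$.

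\begin{remark}
If $Y$ is an oriented circle bundle over $\Sigma$ and $E=Y\times[0,\infty)$, then $[F]$ generates $H_1(\widehat E)\cong\Z$. So no $\R^2$-bundle over $\Sigma$ has a complete metric with $R\ge0$, as anticipated in \cite{Gro18}. In particular, the assertion in \cite{Gro23} that $Y\times\R^2$ has a complete PSC metric for every closed $Y$ fails for $Y=\Sigma$.
\end{remark}

The model for our proof is the metric $dr^2+w(r)g_\Sigma+\ell(r)^2d\theta^2$. If $R\ge0$, then the mean curvature $H$ of the level sets of $r$ satisfies
\begin{equation}\label{eq:model}
2H'+H^2+\tfrac12|(\log w)'|^2+\tfrac2w\le0.
\end{equation}
It follows that $(H\sqrt w)'\le-c\,(|(\log w)'|+w^{-1/2})$ for some $c>0$. As long as $H\ge0$, the function $w$ stays bounded and $H\sqrt w$ decreases at a definite rate. Once $H<0$, it blows up at finite $r$. Thus the metric is incomplete.

For a general metric one might try to slice away the fiber and reach dimension three. However, our fibers have monodromy. Moreover, minimizing slices of a long piece of the end need not have bounded area near its beginning, so there is no uniform initial value for \eqref{eq:model}. We slice away the base instead. First we cut out a piece lying over a right-angled hexagon. We then use its two surplus corners to produce two successive one-parameter families of slices. Differentiating in the parameters gives a function $w$ on a fiber, and the last two terms of \eqref{eq:model} appear as a pointwise gain of scalar curvature. A bound on the volume swept out by the families supplies the initial value.

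Several tools are borrowed. Weighted slicing goes back to \cite{SY,GL83}, and we use Gromov's $\mu$-bubbles \cite{Gro23,CL}. Cutting into right-angled pieces along minimal hypersurfaces follows \cite{Gro14}, with the exchange argument of \cite{FHS}. For capillary hypersurfaces in scalar curvature see \cite{Gro14,Li,KY}, and for prescribing functions that are powers of the weight see \cite{AX}. The bound $n\le7$ comes from the regularity of minimizers. We do not settle the $\Q$-rank two problem in dimensions above seven.

This paper is organized as follows. Section \ref{sec:cut} carries out the cutting, and Section \ref{sec:slice} the slicing. In Section \ref{sec:descent} we prove Theorem \ref{thm:descent}. In Section \ref{sec:lss} we review the boundary of a locally symmetric manifold and prove Corollary \ref{cor:asph}, Theorem \ref{thm:main} and Corollary \ref{cor:class}.

\section{Cutting along minimal hypersurfaces}\label{sec:cut}

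Manifolds are oriented, and homology classes are considered up to sign. For a hypersurface with unit normal $\nu$ we put $\II=\langle\nabla\nu,\cdot\rangle$ and $H=\operatorname{tr}\II$. Boundaries carry the outward normal. For a set $\Omega\subset M$, we write $|\Omega|$ for its volume and $\cP(\Omega)$ for its perimeter in $\Int M$. Its \emph{interface} $\partial\Omega$ is the closure of its reduced boundary in $\Int M$.

We use the following regularity theorem. The first assertion is \cite[Theorem 1.1]{CEL}. The second follows from the compactness and $\varepsilon$-regularity theorems of \cite{DPM} and Schauder theory.

\begin{theorem}\label{thm:reg}
There is $\varepsilon\in(0,\frac12]$ with the following property. Let $\dim M\le7$, and let $h$ and $\beta$ be smooth with $|\beta|\le\varepsilon$. Then the interface of a local minimizer of
\[
\cP(\Omega)-\int_{\Omega\cap\partial M}\beta-\int_\Omega h
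\]
is smooth up to $\partial M$. If the data converge smoothly and the minimizers converge in $L^1$, then the interfaces converge smoothly.
\end{theorem}

We fix this $\varepsilon$ throughout.

\subsection{Fiber classes}
Let $\sS$ be a compact connected hyperbolic surface with geodesic, possibly empty, boundary, and let $\widetilde\sS\subset\HH^2$ be its universal cover. Let $M^n$ be compact and let $f\colon(M,\partial M)\to(\sS,\partial\sS)$ be a map. We denote by $\widehat M$ the pullback of $\widetilde\sS$, and by $\hat f\colon\widehat M\to\widetilde\sS$ the induced proper equivariant map. After a homotopy, $f$ is smooth and $f^{-1}(\partial\sS)=\partial M$. The preimage of an interior regular value of $\hat f$ defines the \emph{fiber class}
\[
\Phi(f)\in H_{n-2}(\widehat M;\Z),
\]
which is independent of the choices. If $M$ is connected and $f_*\pi_1M$ has infinite index, then no component of $\widehat M$ maps onto $\widetilde\sS$, so $\Phi(f)=0$.

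Let $Z\subset\widehat M$ be a properly embedded hypersurface without boundary which lies over a bounded neighborhood of a complete geodesic $\ell$. Choose a smooth region of $Z$ containing all points that lie far toward one end of $\ell$, and none that lie far toward the other. Its boundary is compact and defines a class $\cut(Z)\in H_{n-2}(\widehat M;\Z)$. This class does not depend on the region, and compact components of $Z$ contribute nothing to it.

\begin{lemma}\label{lem:cut}
We have $\cut(Z)=\Phi(f)$ in each of the following cases:
\begin{enumerate}
\item $\ell$ is a component of $\partial\widetilde\sS$, and $Z$ is the part of $\partial\widehat M$ over $\ell$;
\item $\sS$ is closed, $\ell$ bounds a half-plane $D$, and $Z=\partial U$, where $U$ differs from $\hat f^{-1}(D)$ only over a bounded neighborhood of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), take the preimage of a short generic arc from $\ell$ into the interior. In case (2), intersect $U$ with the preimage of a generic ray which starts deep inside $D$ and crosses $\ell$ orthogonally. Either way we obtain a compact homology between a fiber and a representative of $\cut(Z)$.
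\end{proof}

\subsection{A quadrilateral with a bent side}

\begin{definition}
A \emph{$k$-gon} is a compact Riemannian manifold with corners whose boundary is a union of $k$ cyclically ordered faces. Consecutive faces meet orthogonally, and all other pairs of faces are disjoint. Faces may be empty or disconnected.
\end{definition}

\begin{proposition}\label{prop:cut}
Let $(N^n,g)$ be closed with $n\le7$, let $f\colon N\to\Sigma$ be a map to a closed hyperbolic surface, and let $\eta>0$. There are a compact domain with corners $W\subset\widehat N$ and a metric $g'=e^{2v}g$ on $W$, with $\|v\|_{C^2}\le\eta$, such that:
\begin{enumerate}
\item[(i)] the projection $W\to N$ is injective on $\Int W$;
\item[(ii)] $(W,g')$ is a $4$-gon with strictly mean convex faces $T_0,B,T_1,A$, in this order;
\item[(iii)] there is a smooth function $\vartheta\colon B\to[0,1]$, equal to $0$ near $T_0$ and to $1$ near $T_1$, with $H_B>|\nabla\vartheta|$;
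\item[(iv)] $T_0\cap A$ represents $\Phi(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a geodesic pants decomposition of $\Sigma$ and one pair of pants $\Pi$ in it. The three seams divide $\Pi$ into two right-angled hexagons. We cut in two rounds.

In the first round, $M=N$ and $\sS=\Sigma$. The \emph{walls} are the lifts of the pants curves to $\widetilde\sS$, and $\sQ=\widetilde\Pi$ is one of the regions they bound. In the second round, $M$ is the output of the first round. It will have strictly mean convex boundary and a map to $\sS=\Pi$, again denoted by $f$. The walls are the lifts of the seams, and $\sQ$ is one of the hexagons. In each round we discard the components of $M$ whose fundamental group has image of infinite index. This does not change the fiber class. We also make $\hat f$ transverse to the walls.

A wall bounds two closed half-spaces $D$ and $D^*$ of $\widetilde\sS$. The stabilizer $G_D$ is infinite cyclic in the first round and trivial in the second. We call $D$ a \emph{side} if it contains $\sQ$ and its wall bounds $\sQ$. Distinct walls have no common ideal endpoint, so:
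\begin{enumerate}
\item[($*$)] if $D$ and $D'$ are disjoint, then any bounded neighborhoods of $D$ and $D'$ have bounded intersection.
\end{enumerate}
Steps 1--3 apply to both rounds.

\emph{Step 1: minimizers.} Call a $G_D$-invariant set $U\subset\widehat M$ \emph{admissible} for $D$ if its symmetric difference with $\hat f^{-1}(D)$ has finite volume modulo $G_D$. In the second round we also impose a \emph{collar condition}. We require $U$ to agree with $\hat f^{-1}(D)$ on a fixed thin collar of the part of $\partial\widehat M$ lying over the boundary geodesics that miss the wall. We minimize the perimeter of $U/G_D$ among admissible sets.

The manifold $\widehat M/G_D$ has bounded geometry and finitely many components. Each is quasi-isometric to a hyperbolic annulus or to a trivalent tree. Hence $|V|\le c\,\cP(V)$ for all sets $V$ of finite volume \cite{Kanai}. The symmetric differences along a minimizing sequence therefore have bounded volume, and a minimizer exists.

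In the second round, a slightly larger collar is foliated by strictly mean convex hypersurfaces. By the divergence theorem, a minimizer satisfies the collar condition on this larger collar, so the constraint is inactive. Thus the interface of a minimizer is a smooth minimal hypersurface meeting $\partial\widehat M$ orthogonally. By the lower density bound, it is compact modulo $G_D$. So a minimizer differs from $\hat f^{-1}(D)$ only over a bounded neighborhood of the wall.

Intersections and decreasing limits of minimizers are minimizers. Let $U_D$ be the smallest minimizer, represented as a closed set. Then $U_{\gamma D}=\gamma U_D$ for $\gamma\in\pi_1\sS$. Note also that the complement of a minimizer for $D$ is a minimizer for $D^*$.

\emph{Step 2: comparison.} Let $U$ be a minimizer for $D$. Let $U'$ differ from $U$ in a bounded set and satisfy the collar condition, and let $\delta$ be the resulting change of perimeter. We claim that
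\begin{equation}\label{eq:local}
\delta\ge0,\qquad\text{and}\qquad\delta>0\ \text{ if }U=U_D,\ U'\subset U,\ |U\setminus U'|>0.
\end{equation}
In the second round this is the definition of $U_D$. In the first round, let $\gamma$ generate $G_D$, and for large $k$ put
\[
u=\mathbf 1_U+\frac1k\sum_{j\in\Z}(\mathbf 1_{U'}-\mathbf 1_U)\circ\gamma^j.
\]
This $G_D$-invariant function is the average of $k$ translates of the indicator of a set in which the modification is made once every $k$ periods. Its total variation modulo $G_D$ is thus at most $\cP(U/G_D)+\delta/k$. Its superlevel sets are admissible, so the coarea formula gives \eqref{eq:local}.

Now let $U,U'$ be minimizers for disjoint half-spaces. By ($*$) their intersection is bounded. The sets $U\setminus U'$ and $U'\setminus U$ satisfy the respective collar conditions, and on a bounded open set containing $U\cap U'$ we have
\[
\cP(U\setminus U')+\cP(U'\setminus U)\le\cP(U)+\cP(U').
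\]
By \eqref{eq:local}, passing from $U$ to $U\setminus U'$ does not change the perimeter. This has two consequences.
\begin{enumerate}
\item[(a)] If $D$ and $D'$ have disjoint interiors, then $|U_D\cap U_{D'}|=0$.
\item[(b)] If $D$ and $D'$ are distinct sides, then a component of $\partial U_D$ and a component of $\partial U_{D'}$ are disjoint or equal.
\end{enumerate}
For $D'\ne D^*$, (a) follows from the strict inequality in \eqref{eq:local}. For $D'=D^*$, it holds because $U_D$ is contained in every minimizer for $D$.

For (b), let $U$ and $U'$ be the complements of $U_D$ and $U_{D'}$. Then $U\setminus U'$ is locally minimizing, so its interface is smooth and minimal. Let $x\in\partial U\cap\partial U'$. If $x\in\partial(U\setminus U')$, then this hypersurface touches each of $\partial U$ and $\partial U'$ from one side at $x$. Otherwise $U\subset U'$ near $x$. In both cases the strong maximum principle and Hopf's lemma show that $\partial U=\partial U'$ near $x$. This proves (b).

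\emph{Step 3: the piece.} Let $\widehat M_\sQ$ be the closure of $\bigcap_D\Int U_D$, where $D$ runs over the sides and interiors are relative to $\widehat M$. The intersection is locally finite, and the stabilizer of $\sQ$ acts cocompactly on $\widehat M_\sQ$. If $\gamma\sQ\neq\sQ$, then some side of $\sQ$ and some side of $\gamma\sQ$ have disjoint interiors. By (a), $\widehat M_\sQ$ and $\gamma\widehat M_\sQ$ have disjoint interiors.

By (b), the interface of $\widehat M_\sQ$ is a union of components of the hypersurfaces $\partial U_D$. Label each such component, equivariantly, by one side $D$ from which it comes. This is possible because a component with two available labels is compact by ($*$), and so has trivial stabilizer. Again by (b):
\begin{enumerate}
\item[(c)] a component of $\partial U_D$ that does not receive the label $D$ is disjoint from $\Int U_{D'}$ for some other side $D'$. In particular it is compact.
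\end{enumerate}

\emph{Step 4: the first round.} The quotient $M'=\widehat M_\sQ/\pi_1\Pi$ is compact with minimal boundary. Compose $\hat f$ with the nearest point projection to $\sQ$. In a collar of the boundary, homotope the result along geodesics so that the components labelled $D$ map to the wall of $D$. We obtain a map $f'\colon(M',\partial M')\to(\Pi,\partial\Pi)$ whose lift is at bounded distance from $\hat f$. By (c) and both cases of Lemma \ref{lem:cut}, the image of $\Phi(f')$ in $H_{n-2}(\widehat N)$ is $\cut(\partial U_D)=\Phi(f)$.

Make a $C^2$-small conformal change on $M'$, by a factor with positive outward normal derivative. The boundary becomes strictly mean convex, and we take $M=M'$ in the second round.

\emph{Step 5: the second round.} Now $W=\widehat M_\sQ$ is a compact subset of $\widehat N$, and (i) follows from Step 3 for the two rounds. Number the edges of the hexagon $\sQ$ cyclically, so that edges $1,3,5$ lie on boundary geodesics $\ell_1,\ell_3,\ell_5$, and edges $2,4,6$ are the walls of the sides $D_2,D_4,D_6$. By the collar condition, $W$ meets $\partial\widehat M$ only over $\ell_1,\ell_3,\ell_5$, and $\partial U_{D_i}$ meets it only over $\ell_{i\pm1}$. So $W$ is a $6$-gon with faces $W_1,\dots,W_6$. A second small conformal change makes all faces strictly mean convex.

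Let $Z$ be the part of $\partial\widehat M$ over $\ell_1$. By Lemma \ref{lem:cut}, $Z\cap\partial U_{D_6}$ represents the fiber class. Let $S$ be a component of $\partial U_{D_6}$ that is not part of $W_6$. By (c), $S$ misses $\Int U_{D_2}$ or $\Int U_{D_4}$. In the first case it has no boundary over $\ell_5$, so $S\cap Z=\partial S$ is null-homologous. In the second case $S\cap Z=\varnothing$. Hence $W_1\cap W_6$ represents $\Phi(f)$.

\emph{Step 6: rounding two corners.} Near $W_2\cap W_3$, choose defining functions $x,y\ge0$ of the two faces whose gradients are orthonormal along the corner. Let $\sigma$ be a smooth convex curve in the quadrant which agrees with the axes outside the unit disc. We require its curvature $k$ to be positive wherever its normal angle $\alpha$ lies in $(0,\pi/2)$. Replace the corner by the hypersurface $\{(x,y)\in\delta\sigma\}$. This is a level set of the signed distance to $\delta\sigma$, composed with $(x,y)$. Where $x,y\le\delta$, the chain rule gives
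\[
H=\frac k\delta\bigl(1+O(\delta)\bigr)+H_0(p,\alpha)+O(\delta),\qquad|\nabla\alpha|=\frac k\delta\bigl(1+O(\delta)\bigr).
\]
Here $p$ is the nearest point of the corner. The function $H_0$ is continuous and independent of $\delta$, and for $\alpha=0,\pi/2$ it is the mean curvature of the corresponding face. So $H_0$ has a positive lower bound for $\alpha$ near $0$ and $\pi/2$, while $k$ has one for the remaining $\alpha$. Thus $H>|\nabla\alpha|/2$ for small $\delta$.

Round $W_3\cap W_4$ in the same way. Let $B$ be the resulting smoothing of $W_2\cup W_3\cup W_4$, and let $\pi\vartheta$ be the total angle turned from $W_2$. With $T_0=W_1$, $T_1=W_5$ and $A=W_6$, all assertions hold.
\end{proof}

\section{Slicing the base}\label{sec:slice}

\subsection{Basics of weighted scalar curvature}
For a positive function $w$ on $M$ and a hypersurface $S\subset M$, put
\[
R^w=R-2\Delta\log w-|\nabla\log w|^2,\qquad H^w=H+\partial_\nu\log w.
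\]
Writing $\Delta_w=\Delta+\langle\nabla\log w,\nabla\,\cdot\,\rangle$, we have
\begin{equation}\label{eq:weight}
R^{w\psi^2}=R^w-4\psi^{-1}\Delta_w\psi.
\end{equation}
The derivative of $H^w$ under a normal variation with speed $\phi$ is
\[
\cL\phi=-\Delta_S\phi-\langle\nabla^S\log w,\nabla^S\phi\rangle-\bigl(|\II|^2+\Ric(\nu,\nu)-\nabla^2\log w(\nu,\nu)\bigr)\phi.
\]
Combine the Gauss equation $2(|\II|^2+\Ric(\nu,\nu))=R_M-R_S+|\II|^2+H^2$ with the identity $\Delta u=\Delta_Su+H\partial_\nu u+\nabla^2u(\nu,\nu)$ for $u=\log w$. For $\phi>0$ this gives
\begin{equation}\label{eq:descent}
R_S^{w\phi}=R_M^w+|\II|^2+(H^w)^2+|\nabla^S\log\phi|^2+\frac{2\cL\phi}{\phi}.
\end{equation}

We also need a boundary version, for $w=1$. Let $S=\partial\Omega$ be critical for the functional in Theorem \ref{thm:reg}. Along $\partial S$, let $\bar n$ be the outward normal of $M$, let $\mu$ be the outward conormal of $S$, and let $\bar\nu$ be the outward conormal of $\Omega\cap\partial M$. With $s=\sqrt{1-\beta^2}$, the contact condition $\langle\nu,\bar n\rangle=-\beta$ means that
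\[
\nu=s\bar\nu-\beta\bar n,\qquad\mu=\beta\bar\nu+s\bar n.
\]
Let $\beta$ vary with derivative $\dot\beta$, and let $S$ move with normal speed $\phi$, so that $\partial S$ has velocity $s^{-1}\phi\,\bar\nu$. Differentiating the contact condition gives
\begin{equation}\label{eq:robin}
s\,\partial_\mu\phi=\bigl(\II_{\partial M}(\bar\nu,\bar\nu)+\beta\,\II_S(\mu,\mu)+s^{-1}\partial_{\bar\nu}\beta\bigr)\phi+\dot\beta.
\end{equation}
Taking the divergence of $\bar n=s\mu-\beta\nu$ along $\partial S$ shows that
\[
H_{\partial M}-\II_{\partial M}(\bar\nu,\bar\nu)=sH_{\partial S}-\beta\bigl(H_S-\II_S(\mu,\mu)\bigr).
\]
For $\phi>0$ we can therefore rewrite \eqref{eq:robin} as
\begin{equation}\label{eq:bdry}
sH^\phi_{\partial S}=H_{\partial M}+\beta H_S+s^{-1}\partial_{\bar\nu}\beta+\frac{\dot\beta}{\phi}.
\end{equation}

\subsection{Nested families}
Let $M$ be a compact manifold with corners of dimension at most $7$. Let $K_0,K_1\subset M$ be disjoint collars of some of its faces, which together contain all corners. For $t$ in a bounded open interval $I$, consider
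\[
\mathcal A_t(\Omega)=\int_{\partial\Omega}w-\int_{\Omega\cap\partial M}\beta_t-\int_\Omega h_tw,\qquad K_0\subset\Omega\subset M\setminus K_1.
\]
Here $h_t$ and $\beta_t$ are smooth and affine in $t$, with $\dot h>0$ and $\dot\beta\ge0$. We assume either that $w=1$ and $|\beta_t|\le\varepsilon$, or that $\partial M\subset K_0\cup K_1$ and $\beta_t=0$. In the second case Theorem \ref{thm:reg} applies after a conformal change.

\begin{lemma}\label{lem:family}
Suppose that the interfaces of all minimizers stay a definite distance away from $K_0\cup K_1$. Let $C\subset M$ be open. Then for some $t\in I$ there are a minimizer, with interface $S$, and a smooth function $\phi>0$ on $S$ such that
\begin{equation}\label{eq:lapse}
H^w=h_t,\qquad\cL\phi=\phi\,\partial_\nu h_t+\dot h,\qquad\int_{S\cap C}\phi w\le\frac2{|I|}\int_Cw,
\end{equation}
and \eqref{eq:robin} holds along $\partial S$.
\end{lemma}

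\begin{proof}
Choose a minimizer $\Omega_t$ for each $t$. For $t<t'$, submodularity of the perimeter gives
\[
\mathcal A_t(\Omega_t\cap\Omega_{t'})+\mathcal A_{t'}(\Omega_t\cup\Omega_{t'})\le\mathcal A_t(\Omega_t)+\mathcal A_{t'}(\Omega_{t'})-(t'-t)\int_{\Omega_t\setminus\Omega_{t'}}\dot h\,w.
\]
Hence $\Omega_t\subset\Omega_{t'}$. The functions $|\Omega_t|$ and $V(t)=\int_{\Omega_t\cap C}w$ are therefore monotone. Fix $t$ at which both are differentiable and $V'(t)\le2|I|^{-1}\int_Cw$.

As $t'\downarrow t$, the interface $\partial\Omega_{t'}$ converges smoothly to $S=\partial\Omega_t$. Choose a vector field which is tangent to $\partial M$ and has normal component $1$ along $S$. Using its flow, write $\partial\Omega_{t'}$ as the graph of a function $u_{t'}\ge0$ over $S$. Since $|\Omega_t|$ is differentiable at $t$, the quotients $u_{t'}/(t'-t)$ are bounded in $L^1(S)$.

Subtract the Euler--Lagrange equations of the two interfaces. The quotients then solve linear elliptic equations with oblique boundary conditions, whose coefficients and inhomogeneous terms converge to those of the linearized problem. By the Schauder estimates and interpolation, a subsequence converges in $C^2$. The limit $\phi\ge0$ solves the equation in \eqref{eq:lapse} and the boundary condition \eqref{eq:robin}. Since $\dot h>0$ and $\dot\beta\ge0$, the strong maximum principle and Hopf's lemma give $\phi>0$. Finally, $\int_{S\cap C}\phi w\le V'(t)$ because $C$ is open.
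\end{proof}

\subsection{A fiber with a gain of scalar curvature}

\begin{proposition}\label{prop:slice}
Let $W^n$, $4\le n\le7$, satisfy \textup{(ii)} and \textup{(iii)} of Proposition \ref{prop:cut}, and let $C\subset W$ be open. There are a closed submanifold $S_2\subset\Int W$ of codimension two, homologous to $T_0\cap A$, and a smooth function $w>0$ on $S_2$ such that
\begin{equation}\label{eq:gain}
R^w_{S_2}\ge R_W+\frac1n|\vec H|^2+\frac12|\nabla\log w|^2+\frac2w,\qquad\int_{S_2\cap C}w\le\frac4\varepsilon|C|.
\end{equation}
Here $\vec H$ is the mean curvature vector of $S_2$ in $W$.
\end{proposition}

\begin{proof}
\emph{Step 1: varying the contact angle.} Since $T_i$ meets $A\cup B$ orthogonally, it has a defining function whose gradient is tangent to $A\cup B$. The level sets of this function foliate a collar $K_i'$ of $T_i$ by strictly mean convex hypersurfaces orthogonal to $A\cup B$. We may assume that $\vartheta=i$ on $B\cap K_i'$. Let $K_i\subset K_i'$ be thinner collars. Choose $\delta>0$ smaller than the mean curvature of all these leaves, and so small that $H_A>\delta$ and $H_B>|\nabla\vartheta|+\delta$. For $t\in(0,1)$, take weight $1$ and
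\[
h_t=\delta t,\qquad\beta_t=\varepsilon(t-\vartheta)\ \text{ on }B,\qquad\beta_t=0\ \text{ on }A.
\]
Then $\beta_t\ge0$ on $K_0'$ and $\beta_t\le0$ on $K_1'$. Apply the divergence theorem to the unit normal field of the leaves. It shows that adding $K_0'$ to $\Omega$, or removing $K_1'$ from it, strictly lowers $\mathcal A_t$ unless it leaves $\Omega$ unchanged. So Lemma \ref{lem:family} applies.

We obtain a hypersurface $S_1=\partial\Omega$ and a function $\phi_1>0$ with $\cL\phi_1=\delta$ and $\int_{S_1\cap C}\phi_1\le2|C|$. By \eqref{eq:descent},
\begin{equation}\label{eq:first}
R^{\phi_1}_{S_1}\ge R_W+|\II_1|^2+|\nabla^{S_1}\log\phi_1|^2.
\end{equation}
In \eqref{eq:bdry} we have $|\beta H_{S_1}|\le\delta$, and on $B$ we have $s^{-1}|\nabla\beta|\le|\nabla\vartheta|$ and $\dot\beta=\varepsilon$. Therefore
\begin{equation}\label{eq:barrier}
H^{\phi_1}_{\partial S_1}>0\ \text{ on }S_1\cap A,\qquad H^{\phi_1}_{\partial S_1}>\frac{\varepsilon}{\phi_1}\ \text{ on }S_1\cap B.
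\end{equation}

\emph{Step 2: varying the mean curvature.} Now work on $M=S_1$ with weight $\phi_1$. Let $K_0$ and $K_1$ be thin collars of $S_1\cap A$ and $S_1\cap B$, and for $\tau\in(0,\varepsilon)$ put
\[
h_\tau=\frac{\tau}{\phi_1}.
\]
By \eqref{eq:barrier}, the hypersurfaces parallel to $\partial S_1$ are strict barriers, uniformly in $\tau$. So Lemma \ref{lem:family} applies again. It gives a closed hypersurface $S_2\subset\Int S_1$, separating $S_1\cap A$ from $S_1\cap B$, and a function $\phi_2>0$. Set $w=\phi_1\phi_2$. The integral bound in \eqref{eq:gain} follows from \eqref{eq:lapse}.

Write $h=h_\tau$. Since $\partial_\nu h=-h\,\partial_\nu\log\phi_1$ and $\dot h=1/\phi_1$, equations \eqref{eq:descent}, \eqref{eq:lapse} and \eqref{eq:first} give
\begin{align*}
R^w_{S_2}\ge{}&R_W+|\II_1|^2+|\II_2|^2+(h-\partial_\nu\log\phi_1)^2\\
&+|\nabla^{S_2}\log\phi_1|^2+|\nabla^{S_2}\log\phi_2|^2+\frac2{\phi_1\phi_2}.
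\end{align*}
Here $\II_2$ is the second fundamental form of $S_2$ in $S_1$. As $|\vec H|^2\le(n-2)(|\II_1|^2+|\II_2|^2)$, the pointwise bound in \eqref{eq:gain} follows. Finally, $S_2$ is homologous to $S_1\cap A$, and $\Omega\cap A$ is a homology from $S_1\cap A$ to $T_0\cap A$.
\end{proof}

\section{Proof of Theorem \ref{thm:descent}}\label{sec:descent}

\emph{Step 1: preparation.} We first arrange that $R_g>0$ on $\Int E$. Let $\zeta\ge0$ be smooth and compactly supported. The solutions of $-\Delta u=\zeta$ with zero boundary values on a compact exhaustion of $E$ increase. They have bounded energy, because they vanish on $\partial E$, so they converge. Summing countably many such limits with small coefficients, we find $u\ge1$ with $\Delta u<0$ on $\Int E$. Replace $g$ by the complete metric $u^{4/(n-2)}g$.

By smoothing a multiple of the distance to $\partial E$, choose a smooth proper function $r\ge0$ with $|\nabla r|\le\frac12$ and $r<1$ on $\partial E$. Put
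\[
C=\{1<r<5\},\qquad\kappa=\inf_CR_g>0.
\]
Let $L\ge20$ be a large number, to be fixed below. \emph{The constants $c_1,c_2,K,m,\Lambda$ that follow do not depend on $L$.}

Let $N$ be the double of a compact connected smooth domain containing $\{r\le L+2\}$, and extend $f$ to $N$ by reflection. Give $N$ a metric that equals $g$ on the set $\mathcal U=\{1<r<L+1\}$ in the first copy. From now on, conditions on $r$ refer to this copy and to its preimage in $\widehat N$.

Apply Proposition \ref{prop:cut} with $\eta$ so small that $\frac12g\le g'\le2g$, $|\nabla v|\le1$, and $R_{g'}\ge\frac12R_g$ over $\mathcal U$. Then apply Proposition \ref{prop:slice} to $(W,g')$ and the preimage of $C$. We obtain a closed submanifold $S_2\subset\widehat N$ representing $\Phi(f)$ and a function $w>0$ on it. In the metric induced by $g'$, we have $|\nabla r|\le1$ and
\begin{equation}\label{eq:S2}
R^w\ge\frac12R_g+\frac1n|\vec H|^2+\frac12|\nabla\log w|^2+\frac2w\ \text{ over }\mathcal U,\qquad\int_{S_2\cap C}w\le c_1.
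\end{equation}
The constant $c_1$ is independent of $L$ by Proposition \ref{prop:cut}(i).

Embed a neighborhood of $\overline C$ in $(E,g)$ isometrically in a Euclidean space. Then $S_2\cap C$ is immersed there, with mean curvature bounded by a fixed multiple of $1+|\vec H|$. Let $\zeta\in C_c^\infty(C)$ be a fixed function equal to $1$ on $\{\frac32\le r\le4\}$. Apply the Michael--Simon inequality \cite{MS},
\[
\|\varphi\|_{L^{d/(d-1)}}\le c(d)\int\bigl(|\nabla\varphi|+|\vec H_{\rm Eucl}|\,|\varphi|\bigr),\qquad d=n-2,
\]
to $\varphi=\zeta^2u^2$, and use H\"older's inequality. For every $u\in C^\infty(S_2)$ and every measurable $\mathcal B\subset S_2\cap\{\frac32\le r\le4\}$, we get
\begin{equation}\label{eq:MS}
\int_{\mathcal B}u^2\le c_2|\mathcal B|^{1/(n-2)}\int_{S_2\cap C}\Bigl(|\nabla u|^2+(1+|\vec H|^2)u^2\Bigr).
\end{equation}

\emph{Step 2: the prescribing function.} Fix a smooth function $b_0\ge0$ on $(0,\infty)$ with $b_0(x)=4/x$ for $x\le\frac12$ and $b_0(x)=0$ for $x\ge1$. There is $K>0$ such that $2|b_0'|+2b_0\le b_0^2+K$. Choose $m$, $\Lambda$ and $L$, in this order, so that
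\begin{equation}\label{eq:const}
Kc_2\Bigl(\frac{2c_1}m\Bigr)^{\frac1{n-2}}<\min\Bigl\{\frac1{10},\frac\kappa2\Bigr\},\qquad\Lambda^2=5Km^{6/5},\qquad\Bigl(\frac{28\Lambda}L\Bigr)^{5/2}\le\frac8{L^2}.
\end{equation}
Let $r_0\in[2,\frac52]$ and $r_1\in[L-1,L]$ be regular values of both $r$ and $r|_{S_2}$. Let $\chi=\chi(r)\in[0,1]$ equal $1$ for $r\le L/4$ and $0$ for $r\ge L/2$, with $|\chi'|\le5/L$. On the band $S_2\cap\{r_0<r<r_1\}$ define
\[
h=a+b-k,\qquad a=\Lambda\chi w^{-3/5},\qquad b=b_0(r-r_0),\qquad k=\frac4{r_1-r}.
\]
Then $h\to+\infty$ at $r=r_0$ and $h\to-\infty$ at $r=r_1$. We have
\begin{align*}
h^2&\ge a^2+b^2+k^2-2ak-2bk,\\
2|\nabla h|&\le\tfrac65a|\nabla\log w|+2\Lambda|\chi'|w^{-3/5}+2|b'|+\tfrac12k^2.
\end{align*}
Note that $k\ge4/L$ on the band, and that $k\le9/L$ where $r\le L/2$. By Young's inequality and \eqref{eq:const},
\begin{align*}
\tfrac65a|\nabla\log w|&\le\tfrac45a^2+\tfrac9{20}|\nabla\log w|^2,\\
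2ak+2\Lambda|\chi'|w^{-3/5}&\le\frac{28\Lambda}Lw^{-3/5}\le\frac1w+\Bigl(\frac{28\Lambda}L\Bigr)^{5/2}\le\frac1w+\frac{k^2}2.
\end{align*}
Moreover, $2|b'|+2bk\le b^2+K\mathbf 1_{\{r\le7/2\}}$. Combining these estimates with \eqref{eq:S2}, we obtain
\[
R^w+h^2-2|\nabla h|\ge\frac12R_g+\frac1n|\vec H|^2+\frac1{20}|\nabla\log w|^2+\frac15a^2-K\mathbf 1_{\{r\le7/2\}}.
\]
Where $r\le\frac72$ and $w\le m$, we have $\frac15a^2\ge K$. So the right side can be negative only where $w$ is large.

Let $\mathcal B=S_2\cap\{\frac32<r<4,\ w>m/2\}$. By \eqref{eq:S2}, $|\mathcal B|\le2c_1/m$. Choose a smooth function $\sigma\colon S_2\to[0,1]$, supported in $\mathcal B$, which equals $1$ on $\{2\le r\le\frac72,\ w\ge m\}$. Let $\rho$ be a positive smooth function on $S_2$ equal to $\frac12R_g$ over $\mathcal U$. Then on the band
\begin{equation}\label{eq:V}
R^w+h^2-2|\nabla h|\ge V:=\rho+\frac1n|\vec H|^2+\frac1{20}|\nabla\log w|^2-K\sigma.
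\end{equation}

\emph{Step 3: absorbing the exceptional set.} Let $0\not\equiv\psi\in C^\infty(S_2)$ and put $u=\psi\sqrt w$. Then
\[
|\nabla u|^2\le2w|\nabla\psi|^2+\tfrac12u^2|\nabla\log w|^2.
\]
Using \eqref{eq:MS} and the choice of $m$, we get
\[
\int_{S_2}\bigl(4|\nabla\psi|^2+V\psi^2\bigr)w\ge\int_{S_2}\Bigl(\frac1{10}|\nabla u|^2+\bigl(\rho+\tfrac1n|\vec H|^2\bigr)u^2\Bigr)-K\int_{\mathcal B}u^2>0.
\]
Now let $\psi>0$ be a first eigenfunction of $-4\Delta_w+V$ on each component of $S_2$, and put $\tilde w=w\psi^2$. By \eqref{eq:weight} and \eqref{eq:V},
\begin{equation}\label{eq:final}
R^{\tilde w}+h^2-2|\nabla h|>0\qquad\text{on the band.}
\end{equation}

\emph{Step 4: the last slice.} Minimize the $\mu$-bubble functional with weight $\tilde w$ and prescribing function $h$ on the band. Since $h$ blows up at both ends, a minimizer exists \cite[Proposition 12]{CL}. Its interface $S_3$ is a smooth closed hypersurface of the open band, homologous to $S_2\cap\{r=r_0\}$, with $H^{\tilde w}=h$. By stability, a first eigenfunction $\phi>0$ of the second variation satisfies $\cL\phi\ge\phi\,\partial_\nu h$. Then \eqref{eq:descent} and \eqref{eq:final} give $R^{\tilde w\phi}_{S_3}>0$.

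By \eqref{eq:weight}, this says that $-4\Delta+R$ is a positive operator on $S_3$. If $\dim S_3=1$, then $S_3$ must be empty. If $\dim S_3=2$, it is a union of spheres. If $\dim S_3\ge3$, its conformal Laplacian is positive. In every case $S_3$ admits a PSC metric.

It remains to identify its class. Let $Y_0=\{r=r_0\}\subset E$. Intersection with $\widehat Y_0$ defines a homomorphism $H_{n-2}(\widehat N)\to H_{n-3}(\widehat Y_0)$, which sends $[S_2]=\Phi(f)$ to $\Phi(f|_{Y_0})$. A generic fiber of $\hat f$ in the region $\{r\le r_0\}$ is a homology from this class to $[F]$. Hence $[S_3]=[F]$ in $H_{n-3}(\widehat E;\Z)$. \qed

\section{Locally symmetric spaces}\label{sec:lss}

\subsection{Proof of Corollary \ref{cor:asph}}
We use the following obstruction. In dimensions at most three it follows from the classification of closed PSC manifolds.

\begin{theorem}[\cite{OAI}]\label{thm:iness}
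Let $S$ be a closed oriented PSC manifold. Then every map from $S$ to an aspherical complex sends $[S]$ to zero in rational homology.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:asph}]
Let $f\colon Y\to\Sigma$ be the given map. A regular fiber of $f$ is Poincar\'e dual to the pullback of a generator of $H^2(\Sigma)$, so its class in $H_*(Y;\Q)$ is nonzero. If $Y\times[0,\infty)$ had a complete metric with $R\ge0$, then Theorem \ref{thm:descent} would represent this class by a PSC manifold of dimension $\dim Y-2\le4$. This contradicts Theorem \ref{thm:iness}.
\end{proof}

\subsection{Basics of the boundary at infinity}
A locally symmetric manifold $X$ of $\Q$-rank $q$ is the interior of a compact manifold with corners $\overline X$. For arithmetic factors this is the Borel--Serre compactification \cite{BS}. By Margulis's arithmeticity theorem the other factors have real rank one, and one truncates their cusps.

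The boundary of the universal cover of $\overline X$ is homotopy equivalent to the join of the rational Tits buildings of the factors. For a nonarithmetic factor, the building is the set of parabolic fixed points. So this boundary is homotopy equivalent to a wedge of $(q-1)$-spheres. In particular:
\begin{itemize}
\item if $q=1$, the components of $\partial\overline X$ are aspherical and $\pi_1$-injective;
\item if $q=2$, then $\partial\overline X$ is connected and aspherical;
\item if $q\ge3$, the pair $(\overline X,\partial\overline X)$ is $2$-connected.
\end{itemize}

\begin{proposition}\label{prop:surface}
Suppose that $q=2$ and $\dim X\le7$. After passing to a finite cover of $X$, there is a map from $Y=\partial\overline X$ to a closed oriented hyperbolic surface which is nonzero on $H_2(\,\cdot\,;\Q)$.
\end{proposition}

\begin{proof}
By the transfer, the conclusion persists in further finite covers. We may assume that $X$ is a product of irreducible factors.

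Suppose first that two factors have $\Q$-rank one. One of them has dimension at most three. So $X=M\times X'$, where $M$ is a cusped hyperbolic surface or $3$-manifold and $X'$ has $\Q$-rank one, and
\[
Y=(\partial\overline M\times\overline{X'})\cup(\overline M\times\partial\overline{X'}).
\]

\emph{Case 1: $\dim M=3$.} The group $\pi_1M$ contains a closed quasi-Fuchsian surface subgroup \cite{BC}, and every geometrically finite subgroup of $\pi_1M$ is a virtual retract \cite{Wise,CDW}. After a finite cover, there are therefore maps $\Sigma\to\overline M\to\Sigma$ whose composition has degree one. The map $Y\to\overline M\to\Sigma$ has degree one on $\Sigma\times\{z\}$, for any $z\in\partial\overline{X'}$.

\emph{Case 2: $\dim M=2$.} After a finite cover, $M$ has genus at least two. Let $p\colon(\overline M,\partial\overline M)\to(\Sigma,*)$ be a map of degree one to the closed surface of the same genus.

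We may also assume that $\partial\overline{X'}$ is disconnected. Indeed, the fundamental group of a boundary component is the intersection of the lattice with a proper parabolic subgroup. The intersection of a finitely generated linear group with an algebraic subgroup is separable \cite{Ber}, so this group lies in a proper subgroup of finite index. The corresponding cover has at least two boundary components.

Let $\gamma$ be a path in $\overline{X'}$ from one boundary component $Z$ to another. Define $f\colon Y\to\Sigma$ by $p$ on $\overline M\times Z$, and send the rest of $Y$ to $*$. Then $f$ has degree $\pm1$ on the cycle $\partial(\overline M\times\gamma)\subset Y$.

\emph{Case 3: one factor $X_1$ has $\Q$-rank two.} This factor is arithmetic, and each simple factor of its isometry group has real rank at least two. The only irreducible symmetric spaces of noncompact type with rank at least two and dimension at most seven are those of $\SL_3(\R)$ and $\Sp_4(\R)$. Their dimensions are $5$ and $6$. These groups have absolute rank two, so the $\Q$-form is split, and the lattice is commensurable with $\SL_3(\Z)$ or $\Sp_4(\Z)$. If $X\ne X_1$, then the other factor is a closed hyperbolic surface, and we project to it. So it suffices to treat the principal congruence subgroup $\Gamma$ of level $7$.

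Let $P_i=U_i\rtimes L_i$, $i=1,2$, be the standard maximal parabolic subgroups. Then
\[
\Gamma\cap P_i=(\Gamma\cap U_i)\rtimes(\Gamma\cap L_i),
\]
and $\Gamma\cap L_i$ is the principal congruence subgroup of level $7$ in $\SL_2(\Z)$. The closed face $Y_1\subset Y$ belonging to $P_1$ is a nilmanifold bundle over the truncated modular curve $\overline M$ of level $7$, which has genus three. The rest of $Y$ is attached to $Y_1$ over $\partial\overline M$. With $p$ as in Case 2, define $f\colon Y\to\Sigma$ by $Y_1\to\overline M\xrightarrow{p}\Sigma$, and send the rest of $Y$ to $*$.

The Levi subgroup gives a section $\overline M\to Y_1$. We claim that each of its boundary circles is rationally null-homologous in the adjacent face. The group $\SL_2(\Z)\subset L_1$ normalizes $\Gamma$ and acts transitively on the cusps of $M$, so it is enough to consider the standard cusp. The adjacent face then has fundamental group $\Gamma\cap P_2$. The circle represents an element of the positive root group of $L_1$, and this root group lies in $U_2$. Now $H_1(\Gamma\cap U_2;\Q)$ is an irreducible representation of $\Gamma\cap L_2$ of dimension $2$ or $3$. It has no coinvariants, so its image in $H_1(\Gamma\cap P_2;\Q)$ vanishes. This proves the claim.

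Thus the section extends to a rational $2$-cycle in $Y$ by chains that $f$ sends to $*$. The map $f$ has degree one on this cycle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:class}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that such a metric exists, and lift it to the finite cover given by Proposition \ref{prop:surface}. After smoothing the corners of $\overline X$, we find a closed neighborhood of infinity diffeomorphic to $Y\times[0,\infty)$ on which $R\ge0$. Here $Y$ is oriented and aspherical, with $3\le\dim Y\le6$. This contradicts Corollary \ref{cor:asph}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Clearly (2) implies (1). That (3) implies (2) is the existence part of \cite{BW}, and the argument does not need irreducibility. If $q\ge3$, then $n=\dim X\ge6$ and $(\overline X,\partial\overline X)$ is $2$-connected. So $\overline X$ is built from handles of index at most $n-3$ \cite{Wall}. It therefore has a PSC metric that is a product near the boundary \cite{Gajer}, and we attach a cylinder.

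Suppose that (1) holds. The case $q=0$ is excluded by \cite{GL83}, and the case $q=2$ by Theorem \ref{thm:main}. Let $q=1$. By \cite[Proposition 1.11]{Chen}, $X$ is exhausted by compact domains admitting PSC metrics with minimal boundary. Their doubles are PSC \cite[Theorem 5.7]{GL80}. The double of a large such domain maps with degree one to the double of $\overline X$, which is aspherical. This contradicts Theorem \ref{thm:iness}. Hence $q\ge3$.
\end{proof}

\end{document}
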